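# Planar Holant Problems Modulo an Odd Integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matchings, edge covers, Eulerian orientations and the states of two-spin systems can all be counted by Holant problems, in which every vertex of a graph weighs the Boolean labels around it. On planar graphs, reduction modulo an integer can make a hard problem of this kind easy. Valiant's example is counting the solutions of planar monotone read-twice 3CNF formulas, which is hard modulo 2 and easy modulo 7.

Our main result is a dichotomy for planar regular graphs that covers every degree, every symmetric vertex function, every symmetric edge function and every odd modulus $m$. The problem is either computable in polynomial time or $\#_p\mathsf P$-hard for a prime $p$ dividing $m$, and the criterion is explicit. We also classify Valiant's problem for all moduli: it is computable in polynomial time if $m=3^a7^b$, and hard otherwise. For clauses of size $d$, the easy primes are exactly the divisors of $3(2^d-1)$.

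## 1 Introduction

Holant problems are the natural setting for holographic algorithms [17]. For symmetric constraints with complex values their exact complexity is known: Cai, Guo and Williams [4] classified them on general graphs, and Cai, Fu, Guo and Williams [2] on planar graphs.

These theorems do not determine the complexity of counting modulo an integer. Valiant [16] considered monotone 3CNF formulas that have a planar incidence graph and use every variable twice. Their solutions are the edge covers of a planar cubic graph. He proved that counting them modulo 2 is $\oplus\mathsf P$-complete, and gave an "accidental" polynomial time algorithm modulo 7. Cai and Lu [6] extended the algorithm to clauses of size $d$ and the modulus $2^d-1$.

This raises two questions. Which other moduli are easy for Valiant's problem? Which other local constraints have accidental algorithms on planar graphs? To our knowledge both have remained open. We answer the first completely, and the second for every symmetric Boolean constraint and every odd modulus.

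**Problem 1.1.**
*Name.* $\#_m\mathrm{PlHolant}(g,f)$.
*Parameter.* Integers $m\ge2$ and $d\ge3$, and integer sequences $f=[f_0,\dots,f_d]$ and $g=[g_0,g_1,g_2]$.
*Input.* A planar $d$-regular graph $G$, with loops and parallel edges allowed.
*Output.* $Z(G)=\sum_\sigma\prod_{v\in V(G)}f_{\sigma(v)}\prod_{e\in E(G)}g_{\sigma(e)} \pmod m$.

Here $\sigma$ ranges over the labellings of the half-edges by 0 and 1, and $\sigma(v)$ and $\sigma(e)$ count the ones at $v$ and on $e$. We regard $f$ as a tensor and $g$ as a bilinear form, so that $Z$ is invariant under a change of basis (see Section 2).

**Definition 1.2.** A pair $(g,f)$ over the algebraic closure of $\mathbb F_p$ is *standard* if, after a change of basis and multiplication by non-zero scalars, one of the following holds.

1. $g$ is singular, or $f=\lambda u^{\otimes d}$ for a scalar $\lambda$ and a vector $u$.
2. $g=[0,1,0]$ and $f_j=0$ for all $j\ge d/2$.
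3. $g=[a,0,c]$ and $f=[x,0,\dots,0,y]$.
4. $g=[1,1,-1]$ and $f=[1,0,\dots,0,\zeta]$ with $\zeta^4=1$.
5. $g=[a,b,a]$ and $f=[1,0,\dots,0,\pm1]$.
6. $g=[1,0,1]$ and $f=[0,1,0,\dots,0]$.

**Theorem 1.3.** *Let $m$ be odd. If $(g,f)$ is standard modulo every prime dividing $m$, then $\#_m\mathrm{PlHolant}(g,f)$ is computable in polynomial time. If it is not standard modulo a prime $p$ dividing $m$, then the problem is $\#_p\mathsf P$-hard.*

All six shapes are also tractable over $\mathbb C$. Thus the only accidents are congruences between a hard problem and a problem that is easy in characteristic zero.

**Theorem 1.4.** *Let $d\ge3$ and $m\ge2$. Counting the solutions of planar monotone read-twice $d$CNF formulas modulo $m$ takes polynomial time if every prime factor of $m$ divides $3(2^d-1)$. If $m$ has any other prime factor $p$, the problem is $\#_p\mathsf P$-hard.*

For instance, Valiant's problem is easy modulo 3, 9 and 49, and hard modulo 5.

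### 1.1 Modular counting

The class $\#_p\mathsf P$ consists of the functions of $\#\mathsf P$ reduced modulo $p$. Hardness always refers to polynomial time Turing reductions. We import only one hardness result. Counting the solutions of CNF formulas with a planar incidence graph is $\#\mathsf P$-complete under parsimonious reductions [14], and so it is $\#_p\mathsf P$-hard for every $p$.

### 1.2 Related work

On general graphs there are modular dichotomies for Boolean constraint satisfaction, by Faben [8] and by Guo, Huang, Lu and Xia [11], and for graph homomorphisms, by Bulatov and Kazeminia [1]. Guo, Lu and Valiant [12] classified symmetric Holant problems modulo 2. These classifications concern inputs that need not be planar.

The closest planar results are in characteristic zero. Besides [2], they include the dichotomies of Cai and Kowalczyk [5] for spin systems on regular graphs and of Guo and Williams [13] for planar $\#\mathrm{CSP}$. Their hardness proofs use polynomial interpolation, for which a fixed finite field has too few points.

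### 1.3 Beyond interpolation

**Spin systems.** Over a finite field, the inverse of a matrix is one of its powers. Finite orders replace interpolation in [11] as well. We use inverses to merge vertices, and then study the Möbius action of binary gadgets on unary ones. Apart from the standard cases, this leads to a matrix with exactly one zero. Such a matrix gives clause gadgets whose contributions cancel when the clause is violated. This way of enforcing clauses is due to Faben [8], and in weighted form to Göbel, Lagodzinski and Seidel [10].

**Rank three.** As in [4, 13], we compress suitable gadgets of arity four to $3\times3$ matrices, and pass from a non-singular one to the projection onto symmetric tensors. This projection is a six-vertex model (see [3]). We show that it yields an exact crossing gadget in every odd characteristic.

**Higher arity.** We follow [2, 4] in reducing the arity by loops and in treating vanishing signatures separately. The remaining cases are settled by explicit gadgets that cannot all be singular in any odd characteristic.

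### 1.4 Even moduli

Theorem 1.4 covers all moduli. Theorem 1.3 does not cover even ones, and Section 9 shows that new tractable cases appear there. We also do not classify problems with several vertex functions.

### 1.5 Organisation

Section 2 fixes notation. Sections 3 and 4 treat spin systems and matchings, and Section 5 gives the algorithm. Sections 6 and 7 prove hardness for all remaining signatures. Section 8 derives the two theorems, and Section 9 discusses even moduli.

## 2 Preliminaries

Let $K$ be the algebraic closure of $\mathbb F_p$, where $p$ is odd unless stated otherwise. We write $\mu_n$ for the group of $n$-th roots of unity and $i$ for a square root of $-1$. A pair $(g,f)$ over $K$ is *hard* if computing $Z$ on planar $d$-regular graphs is $\#_p\mathsf P$-hard.

**Signatures.** A *signature* of arity $k$ is a function $\{0,1\}^k\to K$, or equivalently a tensor in $(K^2)^{\otimes k}$. Symmetric signatures are listed by Hamming weight, and binary ones are identified with matrices. The current basis of $K^2$ is $e_0,e_1$. The *equalities* are the signatures $[1,0,\dots,0,1]$, including $(1,1)$ and $I=[1,0,1]$.

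A *change of basis* replaces $f$ by $T^{\otimes d}f$ and $g$ by $T^{-\top}gT^{-1}$. It preserves $Z$ [17]. In particular, *rescaling by $v$* replaces $f_j$ by $v^{-j}f_j$ and $g_j$ by $v^jg_j$.

**Gadgets.** A *gadget* is a plane graph with dangling half-edges, called *legs*, in its outer face. Its vertices carry $f$ and its edges carry $g$. Summing over the internal labels gives a signature. This signature and its non-zero multiples are *realisable*; we ignore such factors throughout. Composing every leg with $g$ gives an *edge gadget*, which can be attached directly to half-edges. We count $g$ itself as an edge gadget.

If $f'$ is symmetric and realisable, and $g'$ is a symmetric binary edge gadget, then substitution reduces $(g',f')$ to $(g,f)$. If $I$ is both realisable and an edge gadget, then realisable signatures and edge gadgets coincide. All gadgets of a fixed pair take values in one finite field.

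**Lemma 2.1.** *For any $p$, if $g$ is invertible and $R$ is an invertible realisable matrix, then $R^{-1}$ is an edge gadget.*

*Proof.* Choose $N\ge2$ with $(Rg)^N=I$. A path gives $g(Rg)^{N-1}=R^{-1}$. ∎

**Second-order signatures.** A symmetric signature $f$ is *of second order* if $h_0f_j+h_1f_{j+1}+h_2f_{j+2}=0$ for all $j$, for some $(h_0,h_1,h_2)\ne0$. Every symmetric signature of arity three is of second order.

**Lemma 2.2.** *A second-order signature of arity $d\ge3$ has one of three forms: it is $\lambda u^{\otimes d}$ (degenerate); it is $u^{\otimes d}+v^{\otimes d}$ with $u,v$ independent (two roots $u,v$); or it is a multiple of $[x,1,0,\dots,0]$ in some basis (a double root $e_0$).*

*Proof.* The recurrence says that contracting two legs with the form $[h_0,h_1/2,h_2]$ gives zero. In a suitable basis this form is $[0,1,0]$ or $[0,0,1]$. Then $f$ is $[x,0,\dots,0,y]$ or $[x,y,0,\dots,0]$, respectively. ∎

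**Isotropic bases.** A vector $u\neq0$ is *isotropic* if $g(u,u)=0$. An invertible $g$ has exactly two isotropic directions. They give an *isotropic basis*, in which $g=[0,1,0]$. In this basis, a loop turns $f$ into $[f_1,\dots,f_{d-1}]$.

We call $f$ *one-sided* if, in an isotropic basis, $f_j=0$ for all $j\ge d/2$ or for all $j\le d/2$. These are the vanishing signatures of [4]. We call $f$ *wild* if it is neither one-sided nor of second order.

## 3 Two-spin systems

A *spin language* is a set of vectors and $2\times2$ matrices that, up to scalars, lie over one finite field. An instance is a planar graph with matrices on its directed edges and vectors on its vertices. The task is to sum the product of all weights over the assignments of 0 and 1 to the vertices.

Planar gadgets allow us to assume that the language is *closed*. This means that it contains $(1,1)$ and is closed under transposition, entrywise products (written $\circ$), matrix products, matrix-vector products, taking the diagonal of a matrix, and forming the diagonal matrix of a vector. It is then also closed under inverses.

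**Lemma 3.1.** *For any $p$, a spin language containing a matrix with exactly one zero entry is hard.*

*Proof.* An entrywise power of this matrix has entries 0 and 1. Up to transposition and exchanging the spins, it is
$$N=\begin{pmatrix}1&1\\1&0\end{pmatrix}\qquad\text{or}\qquad J=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Both $N^{-3}(1,1)^\top$ and $J^{-2}(1,1)^\top$ are multiples of $(1,-1)^\top$. Moreover, $N(x,x')=\sum_y(-1)^yJ(y,x)J(y,x')$. So in both cases we have $N$ and $(1,-1)$.

A new vertex of weight $(1,-1)$, joined by $N$ to $x_1,\dots,x_k$, contributes $1-\prod_j(1-x_j)$. This is the clause $x_1\vee\dots\vee x_k$. A binary clause in parallel with $N$ gives negation. Hence we can express every CNF formula with a planar incidence graph. ∎

The next lemma removes the restriction to regular graphs.

**Lemma 3.2.** *For any $p$, let $f$ be the equality of arity $d\ge3$, and let $g=[a,b,c]$ be invertible with $(a,c)\ne(0,0)$. After rescaling by a suitable $v$, the matrix $[1,0,v^{-d}]$ and all equalities of even arity are realisable, and $I$ is an edge gadget. If $d$ is odd, all equalities are realisable.*

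*Proof.* We first realise a matrix $D=[1,0,u]$ with $u\ne0$.

Let $d$ be even. A vertex with $k=(d-2)/2$ loops gives $[a^k,0,c^k]$, which suffices if $ac\ne0$. If, say, $c=0$, then $ab\ne0$ and we have realised $e_0\otimes e_0$. We then use the edge gadget $(a,b)\otimes(a,b)$ for the loops instead.

Let $d$ be odd. A vertex with $(d-1)/2$ loops yields a non-zero unary edge gadget $\nu$. If $\nu$ has no zero entry, we attach $d-2$ copies of it to a vertex. Otherwise $b\ne0$ and $\nu=e_j$. Attaching $d-1$ copies realises $e_j$, so the column $ge_j$ is an edge gadget. If this column has a zero, it is a multiple of $e_{1-j}$, and we obtain the other column too. One of the two columns has no zero, and we use it in place of $\nu$.

By Lemma 2.1, $D^{-1}$ is an edge gadget. Take a long path of $t$ vertices joined by $D^{-1}$. Join consecutive free half-edges by $D^{-1}$ until $k$ legs remain, where $k\equiv dt\pmod2$. This realises $[1,0,\dots,0,u^{(k-dt)/2}]$.

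For even $d$, rescale by $v$ with $v^2=u$. The last entry becomes $v^{-dt}$, which can be any power of $v^{-d}$. For odd $d$, rescale by $v=u^{(1-d)/2}$. The last entry becomes $u^{d(k-t)/2}$, which can be any power of $u^d$, including $1$ and $v^{-d}$. Finally, apply Lemma 2.1 to $I$. ∎

**Corollary 3.3.** *For any $p$, if $g$ is invertible and $f$ has two roots, exactly one of which is isotropic, then $(g,f)$ is hard.*

*Proof.* In the basis of the roots, $f$ is an equality and $g$ has exactly one zero entry. Doubling the edges of a graph makes all degrees even. So Lemma 3.2 lets us simulate the language $\{g\circ g\}$, and Lemma 3.1 applies. ∎

The *ratio* of a non-zero vector $(u_0,u_1)$ is $u_1/u_0\in K\cup\{\infty\}$. An invertible matrix $M=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ acts on ratios by $M(z)=(\gamma+\delta z)/(\alpha+\beta z)$. A matrix is *full* if it has no zero entry. For a full matrix we put $X(M)=\alpha\delta/(\beta\gamma)$. This is multiplicative under $\circ$, and equals 1 exactly when $M$ is singular.

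**Lemma 3.4.** *Suppose that a closed spin language is not hard and contains a full invertible matrix. Let $U$ be the set of ratios of its vectors. Then one of the following holds.*

*(a) $U\subseteq\{\pm1\}$.*

*(b) $\{0,\infty\}\subseteq U\subseteq\{0,\infty\}\cup\mu_4$, and $X(M)=-1$ for every full invertible $M$ in the language.*

*Proof.* The set $U\setminus\{0,\infty\}$ is a finite group $\mu_n$ with $p\nmid n$. The invertible matrices of the language form a group that permutes $U$ and contains the rotations $z\mapsto\zeta z$ for $\zeta\in\mu_n$. Let $A=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ be any full invertible member.

*Case 1: $U$ contains $0$ or $\infty$.* By symmetry, let $0\in U$. Then $\mu_n$ contains $A^\top(0)=\beta/\alpha$ and the diagonal ratio $\delta/\alpha$. It therefore contains $\delta/\beta=A(\infty)$, and so $\infty\in U$.

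By Lemma 3.1, every member of the group maps $\{0,\infty\}$ to itself or to a disjoint pair. Hence the images of this pair, which we call blocks, are equal or disjoint. The rotation by $X(A)=A(\infty)/A(0)$ sends $A(0)$ to $A(\infty)$. It must therefore exchange these two points, and so $X(A)=-1$. By rotation, every pair $\{z,-z\}\subseteq\mu_n$ is a block.

All but two elements $z\in\mu_n$ have $A(z)\in\mu_n$, and for these $A(-z)=-A(z)$. This equation says $\beta\delta z^2=\alpha\gamma$, so it has at most two solutions. Thus $n\le4$. Since $n$ is even, (b) holds.

*Case 2: $U=\mu_n$.* If $n\le2$, then (a) holds. We assume $n\ge3$ and derive hardness.

The polynomial $(\gamma+\delta z)^n-(\alpha+\beta z)^n$ vanishes on $\mu_n$, so it is a scalar multiple of $z^n-1$. Consequently
$$(\gamma/\alpha)^nX(A)^j=1\qquad\text{whenever } 0<j<n \text{ and } p\nmid\tbinom nj. \tag{1}$$
Since $X(A)\ne1$, no two such indices $j$ are consecutive. Let $q$ be the largest power of $p$ dividing $n-1$. If $q=1$, then both $j=1$ and $j=2$ occur, so $q>1$. In
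$$(1+z)^n=(1+z)(1+z^q)^{(n-1)/q}$$
the coefficients of $z^q$ and $z^{q+1}$ are non-zero. This forces $n=q+1$.

Apply (1) with $j=1$ and $j=q$ to $A$ and $A^\top$. We find that $X=X(A)$ lies in $\mathbb F_q^*$, and that a multiple of $A$ lies in
$$\mathcal U_X=\left\{\begin{pmatrix}1&\beta\\\gamma&X\beta\gamma\end{pmatrix}:\ \beta^{q+1}=\gamma^{q+1}=X^{-1}\right\}.$$
By rotations on both sides, the language contains all of $\mathcal U_X$ once it contains one member. By entrywise products, the values $X$ for which this happens form a subgroup of $\mathbb F_q^*$.

Normalise $\alpha=1$, and consider $A^\top[1,0,z]A$ for $z\in\mu_{q+1}$. This matrix is full for at least $q-2$ values of $z$. Its $X$-value is then
$$1+\frac{z(\det A)^2}{(\beta+z\gamma\delta)^2},$$
which differs from 1 and takes each value at most twice. So the subgroup has at least $1+(q-2)/2>(q-1)/2$ elements, and is all of $\mathbb F_q^*$.

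Choose $z\in\mu_{q+1}\setminus\{\pm1\}$ such that $s=z+z^{-1}\ne1$. This excludes at most four values, and for $q=3$ we may take $z=i$. Let $\kappa=1/(s-1)\in\mathbb F_q^*$, and choose $y$ with $y^{q+1}=\kappa$. A directed triangle whose edges carry $\left(\begin{smallmatrix}1&y\\y^q&1\end{smallmatrix}\right)\in\mathcal U_{1/\kappa}$ has signature $t=[1,\kappa,\kappa,1]$. It satisfies $t_{j+2}=st_{j+1}-t_j$, and it is non-degenerate because $\kappa\ne1$. Its roots are therefore multiples of $(1,z)$ and $(1,z^{-1})$.

The invertible matrix $M=[2z,-1-z,2]$ is a multiple of a member of $\mathcal U_{4/(s+2)}$. Its isotropic directions are $(1,z)$ and $(1,1)$. So $(M,t)$ is hard by Corollary 3.3. Replacing the vertices of a planar cubic graph by triangles reduces $(M,t)$ to our language, a contradiction. ∎

For a pair $(g,f)$, let $\Omega$ be the set of $w\ne0$ such that $[1,0,w]$ is realisable. If $I$ is realisable and $g$ is invertible, then $\Omega$ is a finite group.

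**Lemma 3.5.** *Suppose that $(g,f)$ is not hard, that $g=[a,b,c]$ is full and invertible, and that all equalities of even arity are realisable. Then $c/a\in\Omega$, and one of the following holds.*

*(a) $\Omega\subseteq\{\pm1\}$.*

*(b) $\Omega\subseteq\mu_4$, $ac=-b^2$ and $(b/a)^8=1$.*

*If all equalities are realisable, we may add to (a) that $a=c$ and that all non-zero realisable vectors have ratio $\pm1$. We may add to (b) that $(b/a)^4=1$ and that $e_0$ is realisable.*

*Proof.* A loop on the equality of arity four shows that $c/a\in\Omega$.

Suppose first that all equalities are realisable. The realisable vectors and matrices form a closed language, and we apply Lemma 3.4. Its case (b) gives our case (b), since $b/a=g(0)$. In its case (a) we have $c=\pm a$. If $c=-a$, the vector $g(1,1)^\top=(a+b,b-a)^\top$ does not have ratio $\pm1$. So $c=a$.

In general, let $\mathcal H$ be the group generated by $g$ and the matrices $[1,0,w]$ with $w\in\Omega$. Consider the language consisting of the vectors $(1,w)$ with $w\in\Omega$ and the matrices $M\circ M'$ with $M,M'\in\mathcal H$. Loops and double edges simulate its instances with even degrees, so it is not hard. In particular, no $M\in\mathcal H$ has exactly one zero.

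Assume that (a) fails. By Lemma 3.4, $X(M)X(M')=\pm1$ for all full $M,M'\in\mathcal H$. For $w\in\Omega$, the group $\mathcal H$ contains
$$M_w=g[1,0,w]g=[a^2+wb^2,\ b(a+wc),\ b^2+wc^2].$$
If $X(g)^2=-1$, then $g\circ g$ is invertible, and Lemma 3.4 gives $\Omega=\mu_4$ and $b^2/a^2\in\mu_4$. But for $w=-a^2/b^2$ the matrix $M_w$ has exactly one zero. Hence $X(g)=-1$.

Put $\rho=wb^2/a^2$. Then $M_w=[a^2(1+\rho),\,ab(1-\rho),\,b^2(1+\rho)]$. Unless $\rho=\pm1$, this matrix is full and invertible, so $X(M_w)=-1$, which means $\rho^2=-1$. Thus $\rho^4=1$ for all $w\in\Omega$, and (b) follows. ∎

**Theorem 3.6.** *Let $f$ be the equality of arity $d\ge3$, and let $g=[a,b,c]$ be invertible with $b\ne0$. Then $(g,f)$ is hard unless*
$$a^d=c^d,\qquad\text{or}\qquad ac=-b^2\ \text{ and }\ a^{4d}=b^{4d}.$$
*In these two cases it is standard.*

*Proof.* Suppose that the pair is not hard. If $ac=0$, Corollary 3.3 gives $a=c=0$. Otherwise rescale as in Lemma 3.2. The edge function becomes $[a,bv,cv^2]$, and $v^{-d}\in\Omega$. We apply Lemma 3.5, in its stronger form when $d$ is odd. In case (a), $v^{2d}=1=(cv^2/a)^d$. In case (b), $ac=-b^2$ and $v^{4d}=1=(bv/a)^{4d}$. These give the two conditions.

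If $a=c=0$, the pair has shape 5. If $a^d=c^d\ne0$, rescaling by $\sqrt{a/c}$ gives shape 5. Under the second condition, rescaling by $a/b$ gives shape 4. ∎

## 4 Weighted matchings

Let $W_k(r)=[r,1,0,\dots,0]$, of arity $k$. With $g=I$, this signature counts matchings in which every unmatched vertex has weight $r$.

**Theorem 4.1.** *The pair $(I,W_d(x))$ is hard for all $d\ge3$ and $x\ne0$.*

*Proof.* Let $S$ be the finite set of those $s$ for which $W_2(s)$ is realisable. For $s\in S$, the inverse $[0,1,-s]$ is realisable too. Direct evaluation gives three rules.

- Joining $W_k(r)$ and $W_l(r')$ through $[0,1,-s]$ gives $W_{k+l-2}(r+r'-s)$.
- A plain loop on $W_k(r)$ gives $W_{k-2}(r)$.
- A loop through $W_2(s)$ gives $W_{k-2}(r+2/s)$ if $s\ne0$, and $e_0^{\otimes(k-2)}$ if $s=0$.

If $d$ is even, loops give $W_4(x)$ and $W_2(x)$. If $d$ is odd, they give $W_3(x)$ and $W_1(x)$, and joining these two gives $W_2(x+1/x)$. The first rule then gives $W_4(x-1/x)$. In both cases some $W_4(r)$ is realisable, $r\in S$, and $S$ has a non-zero element.

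By the first rule, $S$ is a coset of an additive group $E$. By the third, $2/s\in E$ for every non-zero $s\in S$. If $0\notin S$, this injects $S$ into $E\setminus\{0\}$, which is impossible. So $S=E$. The rules now give $W_4(0)$ and $e_0\otimes e_0$.

Take a planar cubic graph and a non-zero $s\in S$. Put $W_2(s)$ on every edge, and replace every vertex by a triangle of copies of $W_3(0)$. We can simulate this instance by using $W_4(0)$ at the corners and drawing a copy of $e_0\otimes e_0$ alongside every original edge. Each triangle has signature
$$[0,1,0,1]=\tfrac12\left((1,1)^{\otimes3}+(-1,1)^{\otimes3}\right).$$
In the basis $(1,1),(-1,1)$, the edge function is $[s+2,-s,s-2]$, of determinant $-4$. By Theorem 3.6 we obtain hardness unless
$$3s^2=-4,\qquad\text{or}\qquad s^2=2\ \text{ and }\ (1+2/s)^{12}=1.$$

For $p\ge7$, the elements $s,2s,3s$ of $S$ have distinct squares, so one of them avoids both exceptions. For $p=5$, both exceptions require $s^2=2$, which fails for $s$ or for $2s$. For $p=3$, the first exception is impossible, and $s^2=2$ implies $(1+2/s)^{4}=-1$, which excludes the second. ∎

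**Corollary 4.2.** *Let $g$ be invertible, and let $f$ have a double root. If the root is isotropic, then $f$ is one-sided. Otherwise $(g,f)$ is hard or has shape 6.*

*Proof.* The form $[x,1,0,\dots,0]$ is preserved, up to a scalar and the value of $x$, by every change of basis that keeps the direction of $e_0$. If $e_0$ is isotropic, complete it to an isotropic basis. Otherwise, make $g=I$ and apply Theorem 4.1. ∎

## 5 Polynomial time tractable pairs

We lift a standard pair to characteristic zero and expand around the lift. Guo et al. [11] likewise pass from primes to prime powers for Boolean constraint satisfaction.

**Proposition 5.1.** *If an integer pair $(g,f)$ is standard modulo $p$, then $\#_{p^r}\mathrm{PlHolant}(g,f)$ is computable in polynomial time for every fixed $r$.*

*Proof.* The change of basis, the scalars and the parameters in Definition 1.2 lie in a finite field. Choose a cyclotomic field $L$ containing $i$, with a prime $\mathfrak p$ above $p$ whose residue field contains this finite field. Let $\mathcal O$ be the local ring at $\mathfrak p$, and fix $k$ with $\mathfrak p^k\mathcal O\cap\mathbb Z\subseteq p^r\mathbb Z$.

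Lift the change of basis and the scalars to $\mathcal O$, where they remain invertible. After applying them, the pair is $(g^*+g',f^*+f')$. Here $(g^*,f^*)$ has one of the six shapes exactly, and all entries of $g'$ and $f'$ lie in $\mathfrak p\mathcal O$.

Expand $Z$ according to the set of edges and vertices that carry $g'$ or $f'$. We call these *defects*. Terms with at least $k$ defects vanish modulo $\mathfrak p^k$, and only polynomially many terms remain. It suffices to compute each of them exactly in $L$. In any fixed basis, such a term is a linear combination of boundedly many instances of $(g^*,f^*)$ in which the defects are deleted and the adjacent labels are prescribed. We treat the shapes in turn.

1. The sum factorises over the vertices or over the edges.
2. Every edge that is not a defect carries exactly one 1, and every such vertex carries at most $(d-1)/2$. A non-zero term on $n$ vertices therefore has $dn/2-k\le(d-1)n/2+dk$. This bounds $n$ by a constant.
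3. Every component has at most two labellings of non-zero weight.
4. All constraints are affine, so the algorithm of Cai, Lu and Xia [7] applies. It evaluates sums of $i^{Q(x)}$ over Boolean vectors $x$, where $Q$ is an integer quadratic polynomial with even cross terms.
5. In the basis $(1,1),(1,-1)$, the matrix $g^*$ is diagonal and $f^*$ is a parity constraint. We obtain a weighted count of edge sets with prescribed degree parities. Fisher's construction [9] turns it into a weighted count of perfect matchings of a planar graph, which Kasteleyn's algorithm [15] computes.
6. We count the perfect matchings of a planar subgraph [15]. ∎

## 6 Gadgets of rank three

Suppose that a signature of arity four, with legs in cyclic order, has the form $H_{x_1+x_2,\,x_3+x_4}$. We call the $3\times3$ matrix $H$ its *compressed matrix*. The signature has *rank three* if $H$ is invertible. A symmetric signature of arity four has rank three exactly when it is not of second order.

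**Theorem 6.1.** *If $g$ is invertible and a signature of rank three is realisable, then $(g,f)$ is hard.*

*Proof.* We work in an isotropic basis. Let $(a,b,c)$ denote the signature with value $a$ on $0011$ and $1100$, value $b$ on $0110$ and $1001$, value $c$ on $0101$ and $1010$, and value zero elsewhere.

The $4\times4$ matrix of the given signature, multiplied by $g\otimes g$, kills the antisymmetric tensors and is invertible on the symmetric ones. Some power of it is therefore the projection onto the symmetric tensors. So a chain of copies realises
$$[x_1\ne x_4][x_2\ne x_3]+[x_1\ne x_3][x_2\ne x_4]=(2,1,1).$$

*Step 1: the signature $(0,0,1)$.* A quarter turn exchanges $a$ and $b$. Joining two signatures in series multiplies the coordinates $\langle a,\,c+b,\,c-b\rangle$ entrywise. In these coordinates, $(2,1,1)$ is a multiple of $\langle1,1,0\rangle$.

Let $\Lambda$ be the group of those $\lambda\in\mathbb F_p^*$ for which $\langle1,\lambda,0\rangle$, that is $(2/\lambda,1,1)$, is realisable. Turning this signature and composing with $\langle1,1,0\rangle$ gives $\langle1,1+2/\lambda,0\rangle$. Since $\Lambda$ is closed under inverses, the map $\lambda\mapsto1+2\lambda$ permutes $\Lambda\cup\{0\}$.

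For $p\ge5$ we have $3\in\Lambda$, so $\Lambda$ is non-trivial and its elements sum to zero. Summing the values of the permutation gives $|\Lambda|+1\equiv0\pmod p$. Hence $(a,1,1)$ is realisable for all $a\in\mathbb F_p^*$. It is also realisable for $a=0$: the $(p-1)$-th power of $(1,2,1)=\langle1,3,-1\rangle$ is $(1,0,1)$, which we turn.

In particular, $(-1,1,1)$ is realisable. This also holds for $p=3$, where it equals $(2,1,1)$. Turning it gives $\langle1,0,2\rangle$, and composing with $\langle1,1,0\rangle$ gives $(1,0,0)$. Turning again and squaring gives $(0,0,1)$.

*Step 2: a crossing.* Direct every edge towards its half-edge labelled 1. Take a wheel with hub $(0,0,1)$ and four rim vertices, each with one leg. Let $\varepsilon_j=+$ if leg $j$ points inwards, and let $s_j=+$ if the rim edge points from $j-1$ to $j$.

There are two possibilities at rim vertex $j$. Either the spoke continues the direction of the leg and $s_{j+1}=s_j$, or it reverses that direction and $s_{j+1}=\varepsilon_j=-s_j$. Give this vertex the signature $(a_j,1,1)$, turned so that its weight is $a_j$ when $s_j=s_{j+1}=\varepsilon_j$, and 1 in the other four states.

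The hub forces the directions of the spokes to alternate. For $\varepsilon=(+,+,-,-)$, the reversals occur at vertices 2 and 3, with weight $a_4$, or at vertices 1 and 4, with weight $a_2$. For $\varepsilon=(+,-,+,-)$, they occur everywhere, with weight 1, or nowhere, with weight $a_1a_3+a_2a_4$. By symmetry, the wheel realises
$$(a_2+a_4,\ a_1+a_3,\ 1+a_1a_3+a_2a_4).$$
For $p=3$, take all $a_j=-1$. For $p\ge5$, take $(a_1,a_2,a_3,a_4)=(2,\tfrac32,-\tfrac12,0)$. In both cases we obtain $(1,1,0)=[x_1\ne x_3][x_2\ne x_4]$. This gadget simulates a crossing of two edges, so we may now ignore planarity.

*Step 3: the reduction.* For $k\ge2$, a path of $k-1$ copies of $(0,0,1)$ has exactly two states. It acts as a Boolean variable with $k$ positive and $k$ negative occurrences. Apply $(2,1,1)$ to four variables $p-1$ times, and to their negations $p-1$ times. This uses both signs equally often, and imposes the unweighted constraint that exactly two of the four variables are 1.

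Given a graph without isolated vertices, take a variable $r$, a variable $x_v$ for each vertex and a variable $z_e$ for each edge. For every edge $e=uv$, impose the constraint on $x_u,x_v,z_e,r$. The solutions with $r=1$ correspond to independent sets, and those with $r=0$ are their complements. So we obtain twice the number of independent sets, which is hard by Lemma 3.1. ∎

## 7 Hardness for wild signatures

**Theorem 7.1.** *If $g$ is invertible and $f$ is wild, then $(g,f)$ is hard.*

Throughout this section, $(g,f)$ is a counterexample of least arity $d$. By Theorem 6.1 we have $d\ge5$. Neither a signature of rank three nor a wild signature of smaller arity is realisable.

Let $f'$ be obtained from $f$ by adding a loop. Then $f'$ is one-sided or of second order, and we exclude each possibility. We recognise wild signatures with the following lemma.

**Lemma 7.2.** *Let $h$ be a linear combination, with non-zero coefficients, of the $n$-th tensor powers of $k\in\{3,4\}$ pairwise independent vectors. If $n\ge k+1$, and one or two of the vectors are non-isotropic, then $h$ is wild.*

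*Proof.* The $(n-2)$-th powers of the vectors are linearly independent. So a recurrence of second order would give a non-zero quadratic form that vanishes in $k\ge3$ directions, which is impossible.

A loop removes exactly the isotropic terms. If $h$ were one-sided, the first two or the last two entries of the result would vanish in an isotropic basis. This cannot happen for a combination of powers of one or two independent vectors whose coordinates are all non-zero. ∎

**Lemma 7.3.** *The signature $f'$ is not one-sided.*

*Proof.* Otherwise, in a suitable isotropic basis, $f_j=0$ for $d/2\le j<d$. Since $f$ is wild, $f_d\ne0$, and the largest $t<d$ with $f_t\ne0$ exists and satisfies $1\le t<d/2$.

Adding $t$ loops realises $e_0^{\otimes r}$, where $r=d-2t$. Attaching this signature forces $r$ legs to 1. Attach $j$ copies to $f$, where $j$ is least with $jr>t$. Then $jr\le d-t$, and we obtain $e_1^{\otimes(d-jr)}$. Joining copies of these two signatures to each other realises both $e_0^{\otimes h}$ and $e_1^{\otimes h}$, where $h=\gcd(r,d)$.

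If $t\ge2$, force $r$ legs of $f$ to 0 and add $t-2$ loops. The result $[f_{t-2},f_{t-1},f_t,0,0]$ has rank three, a contradiction.

So $t=1$, $f=[x,1,0,\dots,0,y]$ and $h$ divides 2. Forcing one leg of $f$ to 1 gives $E=[1,0,\dots,0,y]$, of arity $d-1$. Forcing $d-3$ legs to 0 gives $W=[x,1,0,0]$.

Take a 4-cycle $E,W,E',W'$ with two copies of each. Join a copy of $f$ to $E$ by $d-3$ edges and to $W$ by one edge. Join a second copy of $f$ to $E'$ and $W'$ in the same way. Each copy keeps two legs.

The forcing can be done in the plane. Since $h$ divides $d-4$, copies of $e_1^{\otimes h}$ force $d-4$ legs for $W$. Joining $e_0^{\otimes2}$ to $e_1^{\otimes2}$ by one edge gives $e_0\otimes e_1$. Drawn alongside the edge $EW$, it forces the remaining leg for $W$ and the leg for $E$. We treat $E'$ and $W'$ likewise.

Let $z$ and $z'$ be the labels that $E$ and $E'$ impose on their neighbours. In a non-zero term, the legs of the first copy of $f$ have weight 2 exactly when $z=1$. In that case $W'$ forces $z'=0$ and sends a 1 to the second copy, whose legs must then have weight 0. Hence $H_{22}=H_{21}=0$, and $H_{20}$ is a single non-zero term. The matrix $H$ is symmetric. The entry $H_{11}$ is also a single non-zero term, with $z=z'=0$. So the gadget has rank three, a contradiction. ∎

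**Lemma 7.4.** *The signature $f'$ does not have two isotropic roots.*

*Proof.* Otherwise, in an isotropic basis, $f=[x,a,0,\dots,0,b,y]$ with $ab\ne0$, and $f'=[a,0,\dots,0,b]$.

Let $1\le j\le d-4$ and $k=d-2-j$. Two copies of $f'$ joined by $j$ edges realise the indicator of $\{0^k1^k,1^k0^k\}$. Connect two copies of $f$ through this gadget, and also by $j$ direct edges. We allow $j=d-2$ as well, using direct edges only. The compressed matrix is
$$\begin{pmatrix}0&xb&c\\xb&2ab&ay\\c&ay&0\end{pmatrix},\qquad\text{where } c=xy+jab.$$
Its determinant is $-2ja^2b^2c$, and it must vanish. From $j=1$ we get $xy=-ab$. Now $j=2$ gives a contradiction if $d\ge6$, and $j=3$ does so if $d=5$ and $p\ne3$.

Let $d=5$ and $p=3$. By rescaling we may assume $a=b=1$, so that $xy=-1$. Attaching $f'$ to three legs of $f$ realises $[x,2,y]$. Insert this matrix into the direct edge of the gadget with $j=1$. The compressed matrix becomes
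$$\begin{pmatrix}0&3x&4xy+2\\3x&4&3y\\4xy+2&3y&0\end{pmatrix}=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},$$
a contradiction. ∎

A symmetric signature is killed by a loop exactly when it is a combination of the powers of the two isotropic vectors. Thus $f'$ determines $f$ up to such a combination.

**Lemma 7.5.** *The signature $f'$ has two non-isotropic roots.*

*Proof.* By Lemmas 7.3 and 7.4 and Corollaries 3.3 and 4.2, only two other cases remain.

Suppose that $f'=u^{\otimes(d-2)}$ with $u$ non-isotropic. Then $f$ is a combination of $u^{\otimes d}$ and the two isotropic powers. All three coefficients are non-zero, since $f$ is not of second order. Loops realise $u$ or $u\otimes u$. Attaching this signature to $f$ keeps all three terms, and gives a smaller wild signature by Lemma 7.2.

Suppose that $g=I$ and $f'=W_{d-2}(0)$. Then
$$f=W_d(0)+x(1,i)^{\otimes d}+y(1,-i)^{\otimes d},\qquad (x,y)\ne(0,0).$$
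If $d$ is odd, loops on $f'$ realise $e_1$. If $d$ is even, the rules of Section 4 realise $[0,1,0]$ and $e_0\otimes e_0$, and hence $e_0\otimes e_1$. Attaching $e_1$ or $e_0\otimes e_1$ to $f$ replaces $W_d(0)$ by a power of $e_0$, and multiplies $x$ and $y$ by $\pm i$. The result has arity at least four. It is wild if $xy\ne0$, and hard by Corollary 3.3 otherwise. ∎

*Proof of Theorem 7.1.* Apply Lemma 3.2 to $(g,f')$ in the basis of the roots of $f'$. All equalities of even arity are now realisable, and so are those of odd arity if $d$ is odd. This remains true if we rescale by $v$, provided that $v^2\in\Omega$ for even $d$ and $v\in\Omega$ for odd $d$. From now on we attach gadgets through $I$. We have
$$f=\alpha e_0^{\otimes d}+\beta e_1^{\otimes d}+x(1,\xi)^{\otimes d}+y(1,\eta)^{\otimes d},$$
where $(1,\xi)$ and $(1,\eta)$ are the isotropic directions, $\xi\eta\ne0$, and we may assume $\alpha\beta x\ne0$. We abbreviate this as $f=(\alpha,\beta,x,y)_d$. The matrix $g$ is diagonal if $\xi=-\eta$, and full otherwise.

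Put $c_j=(f_j,f_{j+1},f_{j+2})^\top$. Let $j,k\ge1$ with $j+k=d-2$, and let $w\in\Omega$. Take two copies of $f$. Attach $j$ legs of each to one copy of $[1,0,\dots,0,w]$, and $k$ further legs of each to another. The compressed matrix is
$$H_{j,k}(w)=c_0c_0^\top+w\,c_jc_j^\top+w\,c_kc_k^\top+w^2c_{d-2}c_{d-2}^\top,$$
and it must be singular. If $d=2j+2$, then $H_{j,j}(1)$ shows that $\det(c_0,c_j,c_{2j})=0$. By the Cauchy–Binet formula, this determinant is
$$\Delta_j(\alpha,\beta,x,y)=\alpha\beta\left(x\xi^{j+1}+y\eta^{j+1}\right)+xy\left(\alpha(\xi\eta)^{j+1}+\beta\right)(\xi-\eta)(\xi^j-\eta^j).$$
Likewise, $\Delta_1$ vanishes on the coefficients of every realisable signature $(\alpha',\beta',x',y')_4$.

Two of the determinants below are computed with the following observation. If $\bar c$ is the reversal of $c$, then $cc^\top+\bar c\bar c^\top$ is block diagonal in the coordinates $(z_0-z_2;\ z_0+z_2,\ z_1)$.

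**Case 1: $y=0$.** If $d$ is even, then $\Delta_j\ne0$. Let $d=2j+3$. If $\xi\ne-1$, attaching $(1,1)$ gives a smaller wild signature. If $\xi=-1$, then $c_{j+1}=-c_j$, and $c_0,c_j,c_{d-2}$ are independent. So $H_{j,j+1}(1)$ is invertible. Each outcome is a contradiction, and from now on $xy\ne0$.

**Case 2: $d$ is even and $g$ is diagonal.** Rescale so that $g=I$, $\xi=i$ and $\eta=-i$. Loops show that $\beta/\alpha\in\Omega$. Attaching the equality of arity four gives $(\alpha,\beta,2x,2y)_{d-4}$, which is wild if $d\ge10$.

If $d=8$, the equations $\Delta_3(\alpha,\beta,x,y)=0$ and $\Delta_1(\alpha,\beta,2x,2y)=0$ read
$$\alpha\beta(x+y)+4xy(\alpha+\beta)=0,\qquad \alpha\beta(x+y)+8xy(\alpha+\beta)=0.$$
So $\beta=-\alpha$ and $-1\in\Omega$. A loop through $[1,0,-1]$ gives the wild signature $(\alpha,-\beta,2x,2y)_6$.

If $d=6$, then $\Delta_2=0$ gives $x=y$, so $f=[\alpha+2x,0,-2x,0,2x,0,\beta-2x]$. We have
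$$\det H_{1,3}(1)=8x^2\left(\alpha\beta-2x(\alpha-\beta)\right)^2,$$
and hence $2x(\alpha-\beta)=\alpha\beta$. A loop through $[1,0,\alpha/\beta]$ now gives $(\alpha,\alpha,-\alpha/2,-\alpha/2)_4$. For this signature $\Delta_1=-\alpha^3\ne0$, a contradiction.

**Case 3: $d$ is even and $g$ is full.** A loop through $I$ removes at most one term, since $\xi\ne-\eta$. For $d\ge8$ the result is wild, so $d=6$.

Every $w\in\Omega$ is a root of
$$\Delta_1\left(\alpha,\ \beta w,\ x(1+w\xi^2),\ y(1+w\eta^2)\right).$$
This polynomial has degree at most three and a non-zero constant term. So $|\Omega|\le3$, and Lemma 3.5 gives $\Omega\subseteq\{\pm1\}$. After rescaling by $i$ if necessary, $g=[1,b,1]$. Then $\xi\eta=1$, and $s=\xi+\eta=-2b$ is non-zero.

Loops through $I$ and through $g^{-1}=[1,-b,1]$ give $(\alpha,\beta,tx\xi,ty\eta)_4$ with $t=s$ and $t=2s$, respectively. For both values,
$$\alpha\beta(x\xi^3+y\eta^3)+t\,xy(\alpha+\beta)(\xi-\eta)^2=0.$$
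Hence $\beta=-\alpha$ and $x\xi^3=-y\eta^3$. Two loops through $g$ show that $-1\in\Omega$. Dividing $f$ by $x\xi^3(\xi-\eta)$ gives
$$f=[-z,-s,-1,0,1,s,z],$$
where $z\ne s^2-1$ because $\beta\ne0$. For $w=\pm1$, the determinant of $H_{1,3}(w)$ is a non-zero multiple of
$$\left((z-1)^2+ws^2\right)\left(z+1-s^2\right)^2.$$
Since $s\ne0$, it cannot vanish for both signs, a contradiction.

**Case 4: $d$ is odd.** Attaching $(1,1)$ removes at most one term. For $d\ge7$ the result is wild, so $d=5$. No realisable vector removes exactly one term, as the result would be wild. In particular, neither $e_0$ nor $e_1$ is realisable, and $\Omega$ is the set of all ratios of realisable vectors. Each $w\in\Omega$ is a root of the cubic
$$R(w)=\Delta_1\left(\alpha,\ \beta w,\ x(1+w\xi),\ y(1+w\eta)\right),$$
so $|\Omega|\le3$.

We claim that we may assume $\Omega\subseteq\{\pm1\}$ and $g=[1,b,1]$. If $g$ is full, this is Lemma 3.5. Otherwise $g=[1,0,w]$ with $w\in\Omega$. If $w=-1$, then $(1,1)$ removes exactly one term. So $w$ has order 1 or 3, and we can rescale to $g=I$. Two loops then show that $\beta/\alpha\in\Omega$. If $\Omega=\mu_3$, then $R$ is a multiple of $w^3-1$. Comparing its leading and constant coefficients gives $\beta/\alpha=-1\notin\mu_3$. This proves the claim.

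Thus $\xi\eta=1$. Put $s=\xi+\eta$, $S_j=x\xi^j+y\eta^j$ and $\nu=(S_2,S_3)\ne0$. The vector $(\alpha,\beta)+t\nu$ is realisable for three distinct values of $t$:

- Two loops through $g$ give $t=0$.
- If $s\ne0$, two loops through $I$ give $t=s^2$. One loop through $I$ and one through $g^{-1}$ give $t=2s^2$.
- If $s=0$, attaching the equality of arity four gives $t=-2$. Attaching all five legs to the equality of arity six gives $t=-1$.

Each of these three points lies on one of the lines $u_1=\pm u_0$, so two of them lie on the same line $u_1=\varepsilon u_0$. Hence $\beta=\varepsilon\alpha$ and $S_3=\varepsilon S_2$. Since $S_{j+1}+S_{j-1}=sS_j$, it follows that $f_{5-j}=\varepsilon f_j$ for all $j$. If $\varepsilon=-1$, then $-1\in\Omega$, and we apply $[1,0,-1]$ to every leg.

We have now realised a signature $[A,B,C,C,B,A]$ that is not of second order. Put $\sigma=(A+C)C-B(B+C)$. If $\sigma$ were zero, there would be a recurrence with coefficients $(h_0,h_1,h_0)$. So $\sigma\ne0$.

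Attaching $(1,1)$ to this signature gives a compressed matrix of determinant $2(A+B-2C)\sigma$. The determinant of its gadget $H_{1,2}(1)$ is a non-zero multiple of $\left((A-C)^2+(B-C)^2\right)\sigma^2$. Both must vanish. This forces $A=B=C$, and hence $\sigma=0$, the final contradiction. ∎

## 8 Dichotomy theorems

We now combine the preceding sections.

**Theorem 1.3.** *Let $m$ be odd. If $(g,f)$ is standard modulo every prime dividing $m$, then $\#_m\mathrm{PlHolant}(g,f)$ is computable in polynomial time. If it is not standard modulo a prime $p$ dividing $m$, then the problem is $\#_p\mathsf P$-hard.*

*Proof.* The first statement follows from Proposition 5.1 and the Chinese remainder theorem.

For the second, reduce modulo $p$. Since the pair has neither shape 1 nor shape 2, $g$ is invertible and $f$ is neither degenerate nor one-sided. If $f$ is wild, apply Theorem 7.1. If $f$ has a double root, apply Corollary 4.2. Otherwise $f$ has two roots. In their basis $g$ is not diagonal, since the pair does not have shape 3, and Theorem 3.6 applies. ∎

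For example, modulo every odd prime it is hard to count the matchings of planar $d$-regular graphs for $d\ge3$, and their Eulerian orientations for even $d\ge4$.

**Theorem 1.4.** *Let $d\ge3$ and $m\ge2$. Counting the solutions of planar monotone read-twice $d$CNF formulas modulo $m$ takes polynomial time if every prime factor of $m$ divides $3(2^d-1)$. If $m$ has any other prime factor $p$, the problem is $\#_p\mathsf P$-hard.*

*Proof.* View the clauses as vertices and the variables as edges. Then $g=I$ and
$$f=[0,1,\dots,1]=(1,1)^{\otimes d}+(\zeta,0)^{\otimes d},\qquad\text{where }\zeta^d=-1.$$
In the basis of these two roots, $g=[a,b,c]=[2,\zeta,\zeta^2]$. It is invertible in every characteristic.

For $p=2$, exactly one root is isotropic, so Corollary 3.3 gives hardness. For odd $p$ we apply Theorem 3.6. The condition $a^d=c^d$ says that $p$ divides $2^d-1$. The condition $ac=-b^2$ says that $p=3$, and then $a^{4d}=1=b^{4d}$. So the pair is standard if $p$ divides $3(2^d-1)$, and hard otherwise. Proposition 5.1 and the Chinese remainder theorem complete the proof. ∎

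For $d=3$, hardness persists when every clause has three distinct variables. Two vertices joined by a double edge realise $R=[a^2,b^2,c^2]$, whose determinant $3\zeta^4$ is non-zero for $p\ne3$. Choose $N$ with $(Rg)^N=I$. Inserting $N$ copies of $R$ into every edge removes all loops and preserves $Z$.

## 9 Even moduli

The hardness results of Sections 4, 6 and 7 use that 2 is invertible, and for matchings this is essential. Let $G$ have an even number of vertices, adding an isolated vertex if necessary. Add one new edge between every pair of vertices. A matching of $G$ that leaves $2k$ vertices unmatched extends, by new edges, to $1\cdot3\cdots(2k-1)$ perfect matchings. This number is odd.

The parity of the number of matchings of $G$ is therefore the parity of a number of perfect matchings, which is a determinant over $\mathbb F_2$. So Theorem 4.1 has no analogue for $p=2$, unless $\mathsf P=\oplus\mathsf P$. A planar dichotomy for even moduli must include further tractable families, such as those of [12]. We leave it open.
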